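\documentclass[reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\bA}{\mathbf A}
\newcommand{\bG}{\mathbf G}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\oL}{\overline L}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
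\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\codim}{codim}

\title{Grothendieck classes of quiver cycles from their conormal spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Grothendieck class of an orbit closure of a Dynkin quiver is determined by one linear space of matrices, the conormal space $\Hom(R,\tau R)$ of the orbit. The $K$-theoretic quiver coefficients are Schubert coefficients of the closure of this space, taken in the $\C^*$-equivariant homology of a product of Grassmannians. We deduce that double quiver polynomials of every Dynkin type are Lorentzian after normalization, so that their coefficients alternate in sign, are log-concave, and have $M^\natural$-convex support. We also deduce that bipartite Dynkin quiver loci have log-concave $h$-vectors. In type $E$, as usual, one either assumes rational singularities or takes the class from a resolution.
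\end{abstract}

\maketitle

\section*{Introduction}

Let $Q$ be a finite quiver without oriented cycles, with vertex set $Q_0$. Fix a dimension vector $v=(v_i)$ and put
$$E_i=\C^{v_i},\qquad M_i=\bigoplus_{j\to i}E_j,\qquad V=\bigoplus_{i\in Q_0}\Hom(M_i,E_i),$$
where $M_i$ has one summand for each arrow ending at $i$. The orbits of $\bG=\prod_iGL(E_i)$ in $V$ are the isomorphism classes of representations of dimension $v$. Let $\Omega$ be the closure of the orbit of a representation $R$. When $Q$ is a Dynkin quiver, every \emph{quiver cycle} (irreducible, closed, $\bG$-stable subvariety of $V$) has this form.

Given an equivariant resolution of singularities $\rho:\widetilde\Omega\to\Omega$, set
$$\cK(\Omega)=\sum_j(-1)^j[R^j\rho_*\cO_{\widetilde\Omega}]\in K_\bG(V).$$
This class does not depend on $\rho$, and it equals $[\cO_\Omega]$ when $\Omega$ has rational singularities. That is always so in types $A$ and $D$ \cite{BZA,BZD}, and it is the standing hypothesis in type $E$ in \cite{BuchQCDT,Allman}. We use the notation $\cK$ for stable subvarieties of other linear representations too. Following Buch \cite[Section~3]{BuchQCDT}, there is a unique expansion in double stable Grothendieck polynomials
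\begin{equation}\label{eqn:quivcoef}
\cK(\Omega)=\sum_\mu c_\mu(\Omega)\prod_{i\in Q_0}G_{\mu_i}(E_i-M_i),
\end{equation}
a priori infinite, in which the partition $\mu_i$ has at most $v_i$ rows. The integers $c_\mu(\Omega)$ are the \emph{quiver coefficients}.

For Dynkin quivers these numbers can be computed by Buch's algorithm \cite{BuchQCDT} or by Allman's iterated residue \cite{Allman}. Both methods push a class forward along Reineke's resolution \cite{Re}, and both involve a great deal of cancellation. Cancellation-free formulas for $\cK(\Omega)$ are available in type $A$ \cite{KKR}. The residue formula was proposed as a route to positivity theorems in every type.

Our purpose is to show that $\cK(\Omega)$ is the fundamental class of an irreducible variety in disguise, and to draw positivity theorems from this. By Auslander--Reiten duality, the conormal space to the orbit of $R$ is
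$$L=\Ext^1(R,R)^\vee=\Hom(R,\tau R)\subset\bigoplus_{i\in Q_0}\Hom(R_i,(\tau R)_i),$$
where $\tau$ is the Auslander--Reiten translation. Sending a linear map to its graph embeds $L$ in a product of Grassmannians. Let $\oL$ be the closure. Let $\oL_\mu$ be the closure, formed in the same way, of the space of tuples of matrices supported on the Young diagrams $\mu_i$; it is a Schubert variety. Scaling the matrices gives an action of $\C^*$, with equivariant parameter $\hbar$. We prove that
\begin{equation}\label{eqn:intro}
[\oL]=\sum_\mu c_\mu(\Omega)\,\hbar^{|\mu|-\codim\Omega}\,[\oL_\mu]
\end{equation}
in $\C^*$-equivariant homology. This holds for every representation of a Dynkin quiver, and for every preprojective representation of an arbitrary $Q$. Thus the whole Grothendieck class, which a priori depends on the singularities of $\Omega$, can be read from first order data at one smooth point.

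Since $\oL$ is irreducible, Hodge theory now applies. Evaluate the right side of (\ref{eqn:quivcoef}) on independent alphabets at the vertices. We show that the coefficients of the resulting \emph{double quiver polynomial} alternate in sign, and that after removal of signs, homogenization and normalization it is Lorentzian in the sense of Br\"and\'en and Huh \cite{BH}. In particular its coefficients are log-concave and its support is the set of lattice points of a generalized polymatroid. For Grothendieck polynomials, properties of this kind were conjectured in \cite{HMMS,MSS} and proved recently by Nguyen-Dang and Wang \cite{NW}. Cid-Ruiz \cite{CR} extended the statement about supports to double Grothendieck polynomials. These results concern matrix Schubert varieties, which form a type $A$ instance of our setting. We know of no earlier result of this kind in types $D$ and $E$.

We also show that, when $Q$ is a bipartite Dynkin quiver and $\Omega$ has rational singularities, the $h$-vector of $\C[\Omega]$ is log-concave. For the quiver $A_2$ this is the question of Conca and Herzog on determinantal rings \cite{CH}; see also \cite{Rubey}. We do not prove Buch's conjecture that all the $c_\mu(\Omega)$ alternate in sign. Remark \ref{rem:signs} says which cases follow from our results.

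Several of the tools are borrowed. Our resolution is a graded quiver variety of the kind attached to orbit closures in \cite{HL,CFR}. The passage from $K$-theory to cohomology by a fractional linear substitution is an analogue for quivers of the exceptional Riemann--Roch formula of Berget, Eur, Spink and Tseng for permutohedral varieties \cite{BEST}. The way we extract Lorentzian polynomials from Chern numbers follows \cite{BEST,NW}. Closures of coordinate spaces of matrices in a Grassmannian were related to Stanley symmetric functions by Liu and Pawlowski; see \cite{Paw}.

The paper is arranged as follows. Section \ref{s:P} replaces representations by maps between projectives, and Section \ref{s:RS} resolves the orbit closures of such maps. Section \ref{s:CN} introduces the Chern numbers of $\oL$. Section \ref{s:MT} states the main theorem and checks it on an example from \cite{Allman}. The change of variables is described in Section \ref{s:EL}, and the main theorem is proved in Section \ref{s:PMT}. Section \ref{s:LC} contains the applications to log-concavity.

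\section{Quiver representations and maps between projectives}\label{s:P}

We work over $\C$, and refer to \cite{ASS} for Auslander--Reiten theory. Write $P_i$ and $I_i$ for the indecomposable projective and injective representations, so that $\Hom(P_i,X)=X_i$ and $\Hom(X,I_i)=X_i^\vee$. The Nakayama functor $\nu$ is an equivalence from projectives to injectives, with $\nu P_i=I_i$. A representation is \emph{preprojective} if it is a direct sum of representations $\tau^{-k}P_i$. For a Dynkin quiver every representation is preprojective. We write $[X:U]$ for the multiplicity of an indecomposable $U$ as a direct summand of $X$.

Choose vector spaces $Y_i$ and $Z_i$ for $i\in Q_0$, and set
$$P^0=\bigoplus_iY_i\otimes P_i,\qquad P^1=\bigoplus_iZ_i\otimes P_i,\qquad J^0=\nu P^0,\qquad J^1=\nu P^1.$$
The group $\bA=\Aut(P^1)\times\Aut(P^0)$ acts on $A=\Hom(P^1,P^0)=\Hom(J^1,J^0)$. For $f\in A$ let $X_f$ be the closure of the orbit of $f$. We regard $\cK(X_f)$ as a character of $\prod_iGL(Y_i)\times GL(Z_i)$. Put
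$$R=\coker f,\qquad R'=\ker\nu f,\qquad v_i=\dim R_i,\qquad v_i'=\dim R_i'.$$
The path algebra is hereditary, so $f$ is the direct sum of a minimal presentation of $R$, an isomorphism, and the map $\ker f\to0$. Therefore
$$R'\cong\tau R\oplus\nu(\ker f),\qquad\coker\nu f\cong\bigoplus_iI_i^{\,[R:P_i]}.$$
We call $f$ \emph{preprojective} if $R'$ is preprojective; then so is $R$. The two isomorphisms give
\begin{align}
[R:U]&=[R':\tau U]\quad\text{for $U$ indecomposable and not projective},\label{eqn:multU}\\
[R:P_i]&=\dim Y_i-\dim Z_i+v'_i-\sum_{i\to j}v'_j.\label{eqn:multP}
\end{align}
To get (\ref{eqn:multP}), apply the additive function $X\mapsto\dim X_i-\sum_{i\to j}\dim X_j$, whose value on $I_k$ is $\delta_{ik}$, to the exact sequence $0\to R'\to J^1\to J^0\to\coker\nu f\to0$.

\begin{example}\label{ex:schubert}
Let $Q$ be $1\to2\to\cdots\to2n$. Take $Y_i=\C$ for $i\le n$ and $Z_i=\C$ for $i>n$, and let the other spaces be zero. Then $A$ is the space of $n\times n$ matrices and $\bA$ is a product of two Borel subgroups. The $X_f$ are the matrix Schubert varieties, and the $\cK(X_f)$ are the double Grothendieck polynomials \cite{KM}.
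\end{example}

\begin{example}\label{ex:bipartite}
Suppose that $Q$ is \emph{bipartite}: each vertex is a source or a sink. Put $Z_j=E_j$ at the sources and $Y_i=E_i$ at the sinks, and form $P^1$ and $P^0$ over the \emph{opposite} quiver. Then $A=V$ and $\bA=\bG$, so the $X_f$ are exactly the orbit closures of $Q$.
\end{example}

For an arbitrary orientation we use the standard presentation. Take $Y_i=E_i$ and $Z_i=M_i$. To $\phi\in V$ attach the map $f_\phi\in A$ given by $e\otimes p\mapsto e\otimes pa-\phi_a(e)\otimes p$, where $a:j\to i$ is an arrow, $e\in E_j$, and $p$ is a path starting at $i$. It is injective, and its cokernel is the representation $E_\phi$ defined by $\phi$.

\begin{lem}\label{lem:restrict}
If $\Omega\subset V$ is the orbit closure of $\phi$, then $\cK(\Omega)$ is the restriction of $\cK(X_{f_\phi})$ to $\bG$.
\end{lem}

\begin{proof}
The map $\iota:V\to A$, $\psi\mapsto f_\psi$, is $\bG$-equivariant. For each $\psi$, the natural surjection $A\to\Hom(P^1,E_\psi)=V$ has kernel $f_\psi\End(P^1)$, and its composite with $d\iota$ is $-1$. Hence the action map $\bA\times V\to A$ is smooth. The preimage under $\iota$ of the orbit of $f_\phi$ is the orbit of $\phi$.

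Let $\widetilde X\to X_{f_\phi}$ be an $\bA$-equivariant resolution. Its pullback to $\bA\times V$ is isomorphic to $\bA\times(V\times_A\widetilde X)$. By smoothness of the action map, $V\times_A\widetilde X$ is a resolution of $\Omega$. Flat base change, followed by restriction to $\{1\}\times V$, proves the lemma.
\end{proof}

\section{Resolution of singularities}\label{s:RS}

Fix a preprojective $f\in A$. Let $\cP$ be the set of indecomposable preprojective representations. Below, $U'\to U$ denotes an arrow of the Auslander--Reiten quiver with ends in $\cP$, and multiple arrows are counted separately. List the elements of $\cP$ so that $U'$ precedes $U$ whenever $U'\to U$. Put
$$d_U=\dim\Hom(U,R').$$
Only finitely many $d_U$ are nonzero. Terms involving $\tau U$ for $U$ projective, or $\tau^{-1}U$ for $U$ injective, are understood to be zero.

We need two standard facts. First, the minimal left almost split map out of $U$ shows that for every representation $X$
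\begin{equation}\label{eqn:mult}
[X:U]=\dim\Hom(U,X)-\sum_{U\to U''}\dim\Hom(U'',X)+\dim\Hom(\tau^{-1}U,X).
\end{equation}
Second, the full subcategory on $\cP$ is the mesh category of its Auslander--Reiten quiver \cite[Section~2.3]{Ringel}. So a contravariant linear functor $H$ on preprojective representations is a collection of spaces $H(U)$, with a map $H(U)\to H(U')$ for each arrow $U'\to U$, such that for every non-projective $U$ the composite
\begin{equation}\label{eqn:mesh}
H(U)\longrightarrow\bigoplus_{U'\to U}H(U')\longrightarrow H(\tau U)
\end{equation}
is zero.

Let $B\subset\prod_U\Gr(d_U,\Hom(U,J^1))$ be the projective scheme of subfunctors $H\subset\Hom(-,J^1)$ with $\dim H(U)=d_U$. It is nonempty because $R'\subset J^1$. Let $\cH_U$ be its tautological bundles. The spaces $H(P_i)$ form a subrepresentation $\cE\subset J^1$ of dimension $v'$, and $H\subset\Hom(-,\cE)$. If $\cE\cong R'$, this inclusion is an equality.

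Set $Z_U=Z_i$ if $U=P_i$, and $Z_U=0$ if $U$ is not projective. Let $F$ be the tower of Grassmann bundles obtained by choosing, for each $U$ in turn, a subbundle of rank $d_U$
$$\cH_U\subset\cW_U=Z_U\oplus\bigoplus_{U'\to U}\cH_{U'}.$$
The composites (\ref{eqn:mesh}) define a section $s$ of $\bigoplus_U\Hom(\cH_U,\cH_{\tau U})$ over $F$.

\begin{prop}\label{prop:B}
The section $s$ is transverse to the zero section, and its zero scheme is $B$. Moreover $B$ is irreducible, and $\cE\cong R'$ at a general point of $B$.
\end{prop}

\begin{proof}
By Yoneda's lemma, a natural transformation $H\to\Hom(-,J^1)$ is the same as a collection of linear maps $H(P_i)\to Z_i$. It is injective if and only if all the maps
$$a_U:H(U)\to Z_U\oplus\bigoplus_{U'\to U}H(U')$$
are injective. Indeed, $\ker a_U$ is a subfunctor supported at $U$ which maps to zero. Conversely, the first nonzero value of the kernel of the transformation lies in some $\ker a_U$. This correspondence works in families, and it identifies $B$ with the zero scheme of $s$.

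For transversality, choose bases of the $H(U)$ and regard the maps attached to the arrows as independent matrices. For a non-projective $U$, the equation (\ref{eqn:mesh}) reads $b_Ua_U=0$, where $b_U$ consists of the matrices of the arrows starting at $\tau U$. Distinct $b_U$ involve disjoint sets of variables. A matrix occurring in $a_U$ can occur only in a $b_{\tau^{-1}U'}$ with $U'\to U$, and $\tau^{-1}U'$ comes after $U$. So the Jacobian with respect to the $b_U$ is block triangular. Its diagonal blocks $\dot b\mapsto\dot b\,a_U$ are surjective, because $a_U$ is injective.

For irreducibility we use the exact sequences of Riedtmann and Zwara \cite{Ried,Zw}. Given $H\in B$, let $X_0=\bigoplus_UH(U)\otimes U$, and let $X$ be the kernel of the evaluation map $X_0\to J^1$. Both are preprojective, and
$$0\to\Hom(U,X)\to\Hom(U,X_0)\to H(U)\to0$$
is exact for all $U\in\cP$. By (\ref{eqn:mult}), $X_0\cong X\oplus R'$. Write the inclusion of $X$ as $(j_1,j_2)$, and let $C_t$ be the cokernel of $(j_1+t,j_2):X\to X\oplus R'$.

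For $t$ near $0$ this map is injective. The spaces $\Hom(C_t,J^1)$ then form a vector bundle, so the embedding $C_0\subset J^1$ extends to a family of embeddings $C_t\subset J^1$. The images of $\Hom(-,X\oplus R')$ in $\Hom(-,J^1)$ trace out a curve in $B$ through $H$, and $C_t\cong R'$ for general $t$. Thus the points with $\cE\cong R'$ are dense in $B$. They form the image of the irreducible variety of injections $R'\to J^1$.
\end{proof}

\begin{cor}\label{cor:res}
The total space $\widetilde X$ of the bundle $\Hom(J^1/\cE,J^0)$ over $B$ is an equivariant resolution of $X_f$. Consequently
\begin{equation}\label{eqn:chi}
\cK(X_f)=\chi\Bigl(B,\ \prod_i\lambda_{-1}(\cH_{P_i}\otimes Y_i^\vee)\Bigr),
\end{equation}
where $\lambda_{-1}$ denotes the alternating sum of exterior powers.
\end{cor}

\begin{proof}
Since $J^0$ is injective, $\widetilde X$ is a subbundle of $B\times A$, with quotient $\bigoplus_i\Hom(\cH_{P_i},Y_i)$. It is smooth, irreducible, and proper over $A$. Two embeddings of a representation in an injective representation differ by an automorphism of the latter. Apply this first to $\cE\cong R'$ in $J^1$, and then to $J^1/\cE$ in $J^0$. It follows that a general point of $\widetilde X$ maps to the orbit of $\nu f$. Over a point $g$ of that orbit we must have $\cE=\ker g$ and $H=\Hom(-,\cE)$, so the fiber is one point. The Koszul complex now gives (\ref{eqn:chi}).
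\end{proof}

\section{Chern numbers of linear spaces}\label{s:CN}

In this section $R_i$ and $R_i'$ are arbitrary vector spaces of dimensions $v_i$ and $v_i'$. Let
$$\Gr=\prod_{i\in Q_0}\Gr(v_i,R_i\oplus R_i'),$$
with tautological sequences $\cS_i\to R_i\oplus R_i'\to\cQ_i$. Taking graphs identifies $\bigoplus_i\Hom(R_i,R'_i)$ with an open subset of $\Gr$. For a linear subspace $L$ of it, $\oL$ denotes the closure in $\Gr$.

Let $\C^*$ act with weight $0$ on each $R_i$ and with weight $\hbar$ on each $R'_i$, where $H^*_{\C^*}(\mathrm{pt})=\Z[\hbar]$. Write $\cQ_i'$ for $\cQ_i$ twisted by the character of weight $-\hbar$, and write $c_x=\sum_kc_kx^k$ for the equivariant Chern polynomial. Given finite alphabets $\by_i$ and $\bz_i$ for $i\in Q_0$, define the polynomial
\begin{equation}\label{eqn:Phi}
\Phi_L(\by;\bz)=\left.\int_{\oL}\ \prod_{i\in Q_0}\ \prod_{y\in\by_i}c_y(\cQ_i')\prod_{z\in\bz_i}c_z(\cS_i^\vee)\ \right|_{\hbar=1}.
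\end{equation}
The integral is the equivariant push-forward to a point. If $c=\dim L$, it sends a class of degree $k$ to an integer multiple of $\hbar^{k-c}$.

\begin{example}
Let $v=v'=1$ and $L=\C$, so that $\oL=\PP^1$. Both $c_1(\cQ')$ and $c_1(\cS^\vee)$ are the class of the point at infinity, where the tangent weight is $-\hbar$. Hence $\Phi_L(y;z)=y+z-yz=G_1(y;z)$.
\end{example}

Consider a family of formal power series in $(\by;\bz)$, one for each choice of sizes $|\by_i|=p_i+n_i$ and $|\bz_i|=q_i+n_i$, where $p$ and $q$ are fixed and $n\in\N^{Q_0}$ varies. Call the family \emph{stable} if its members are symmetric in each alphabet, and if the substitution
\begin{equation}\label{eqn:cancel}
y=1-a^{-1},\qquad z=1-a,
\end{equation}
in one variable $y\in\by_i$ and one variable $z\in\bz_i$, gives the member without these two variables. Products $\prod_iG_{\mu_i}(\by_i;\bz_i)$ are stable \cite[Section~2]{BuchQCDT}.

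The family $\Phi_L$ is stable as well. Let $\sigma$ and $\kappa$ run over the Chern roots of $\cS_i$ and $\cQ_i$. Under (\ref{eqn:cancel}) we have $y=-z/(1-z)$, and so by the Whitney formula
$$c_y(\cQ'_i)\,c_z(\cS_i^\vee)=(1-z)^{-v_i'}\prod_\kappa(1-z\kappa)\prod_\sigma(1-z\sigma)=1.$$

\begin{lem}\label{lem:stable}
A stable family which vanishes when all the $y$ variables are zero is identically zero. The same holds with $z$ in place of $y$.
\end{lem}

\begin{proof}
Replace each $y$ by $w=1-(1-y)^{-1}$, so that (\ref{eqn:cancel}) becomes $w=z$. By Stembridge's theorem on supersymmetric polynomials \cite{Stem}, the part of degree $d$ is a polynomial in the differences of power sums $p_k(\bz_i)-p_k(\mathbf w_i)$ with $k\le d$. If every alphabet has at least $d$ letters, these differences remain algebraically independent when all $w$, or all $z$, are set to zero. So the part of degree $d$ vanishes for large alphabets, and by stability it vanishes for all of them.
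\end{proof}

Now take a single vertex, with bases $e_1,\dots,e_v$ of $R$ and $e'_1,\dots,e'_{v'}$ of $R'$. For a partition $\lambda$ with at most $v$ rows and $v'$ columns, put
$$L_\lambda=\{\theta:R\to R'\mid\theta(e_r)\in\langle e'_1,\dots,e'_{\lambda_r}\rangle\text{ for all }r\}.$$
For a tuple $\mu=(\mu_i)$ put $L_\mu=\bigoplus_iL_{\mu_i}$.

\begin{prop}\label{prop:G}
The variety $\oL_\mu$ is a Schubert variety of shape $\mu$ and dimension $|\mu|$, for flags depending on $\mu$. Moreover
$$\Phi_{L_\mu}(\by;\bz)=\prod_iG_{\mu_i}(\by_i;\bz_i).$$
\end{prop}

\begin{proof}
We may assume that there is one vertex. Let $F_r=\langle e_r,\dots,e_v,e'_1,\dots,e'_{\lambda_r}\rangle$. Consider the flags $S_v\subset\cdots\subset S_1$ with $S_r\subset F_r$ and $\dim S_r=v-r+1$. They form a tower of projective bundles $\PP(F_r/S_{r+1})$ of total dimension $|\lambda|$. The map to $\Gr$ which remembers $S_1$ is the usual resolution of a Schubert variety. That variety contains $L_\lambda$, so it equals $\oL_\lambda$.

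By Lemma \ref{lem:stable} we may set $\bz=0$. Appending a zero row to $\lambda$ changes neither $\oL_\lambda$ nor $\cQ$. So we may also assume that $\by=\{y_1,\dots,y_v\}$; smaller alphabets are reached by setting variables to zero. Put $w_r=1-c_1(S_r/S_{r+1})$. The Whitney formula gives
$$\prod_{j}c_{y_j}(\cQ')=\prod_r\Psi(w_r),\qquad\Psi(w)=\prod_{j=1}^v\frac{1-y_j}{1-y_jw}.$$
Push-forward along $\PP(F_r/S_{r+1})$ sends a polynomial $g(w_r)$ to the sum of the finite residues of $g(w)\,w^{-\lambda_r}(w-1)^{r-1-v}\prod_{s>r}(w-w_s)$. Hence, for small $y_j$,
$$\Phi_{L_\lambda}(\by;0)=\frac1{(2\pi\sqrt{-1})^v}\oint_{|w_r|=2}\ \prod_{r<s}(w_r-w_s)\prod_{r=1}^v\frac{\Psi(w_r)\,dw_r}{w_r^{\lambda_r}(w_r-1)^{v-r+1}}.$$
The integrand has degree at most $-2$ in each $w_r$, so we may use the poles $w_r=1/y_j$ outside the contours instead. We have
$$-\operatorname*{Res}_{w=1/y_j}\Psi(w)\,dw=\frac{y_j^{v-2}\prod_k(1-y_k)}{\prod_{k\ne j}(y_j-y_k)},$$
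and the Vandermonde factor forces distinct $w_r$ to take distinct poles. The resulting sum over permutations is
$$\frac{\det\bigl(y_j^{\lambda_r+v-r}(1-y_j)^{r-1}\bigr)_{1\le j,r\le v}}{\prod_{j<k}(y_j-y_k)}.$$
This is the bialternant formula for $G_\lambda(\by)$; see \cite[Section~2]{IN}.
\end{proof}

\section{The main theorem}\label{s:MT}

We return to the setting of Section \ref{s:P}. Let $\by_i$ consist of the elements $1-\xi^{-1}$, where $\xi$ runs over the Grothendieck roots of $Y_i$. Let $\bz_i$ consist of the elements $1-\xi$, where $\xi$ runs over those of $Z_i$. With these standard conventions $G_\lambda(Y_i-Z_i)=G_\lambda(\by_i;\bz_i)$.

\begin{thm}\label{thm:main}
Let $Q$ be a quiver without oriented cycles.
\begin{enumerate}
\item[(a)] Let $f:P^1\to P^0$ be preprojective, and let $L=\Hom(\coker f,\ker\nu f)$. Then
$$\cK(X_f)=\Phi_L(\by;\bz).$$
\item[(b)] Let $\Omega\subset V$ be the orbit closure of a preprojective representation $R$, and let $L=\Hom(R,\tau R)$. Then $c_\mu(\Omega)=0$ unless each $\mu_i$ has at most $\dim(\tau R)_i$ columns, and
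$$[\oL]=\sum_\mu c_\mu(\Omega)\,\hbar^{|\mu|-\codim\Omega}\,[\oL_\mu]\ \in H^{\C^*}_*(\Gr).$$
Moreover, for arbitrary finite alphabets,
\begin{equation}\label{eqn:double}
\sum_\mu c_\mu(\Omega)\prod_iG_{\mu_i}(\by_i;\bz_i)=\Phi_L(\by;\bz).
\end{equation}
\end{enumerate}
If $Q$ is a Dynkin quiver, this applies to every $f$ and every $R$.
\end{thm}

We call (\ref{eqn:double}) the \emph{double quiver polynomial} of $\Omega$.

\begin{example}\label{ex:A3}
We revisit the main example of \cite{Allman}. Let $Q$ be $1\to2\leftarrow3$, and write $U_{ij}$ for the indecomposable supported on the interval $[i,j]$. Take $R=U_{22}\oplus U_{12}\oplus U_{13}\oplus U_{33}$, of dimension $(2,3,2)$. Then $\tau R=U_{12}\oplus U_{22}$. With rows indexed by the source, the elements of $L$ are
$$\theta_1=\begin{pmatrix}c_1\\0\end{pmatrix},\qquad\theta_2=\begin{pmatrix}a&b\\c_2&0\\0&0\end{pmatrix},\qquad\theta_3=0,\qquad\text{with }c_1=c_2.$$
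Thus $L$ is a hyperplane in $L_{(1)}\oplus L_{(2,1)}$. On the closure of the latter space, the rational function $1/c_1-1/c_2$ has weight $-\hbar$. It vanishes along $\oL$, and its poles are the closures of $\{c_1=0\}$ and $\{c_2=0\}$. Therefore
$$[\oL]=[\oL_\emptyset\times\oL_{(2,1)}]+[\oL_{(1)}\times\oL_{(2)}]-\hbar\,[\oL_{(1)}\times\oL_{(2,1)}],$$
and the theorem gives
$$[\cO_\Omega]=G_{21}(E_2-M_2)+G_1(E_1)\,G_2(E_2-M_2)-G_1(E_1)\,G_{21}(E_2-M_2).$$
This agrees with Buch's rule for $A_3$ and with the seven-fold residue evaluated in \cite{Allman}.
\end{example}

Buch also defines \emph{dual} quiver coefficients, by expanding in the products $\prod_iG_{\mu_i}(N_i-E_i)$, where $N_i=\bigoplus_{i\to j}E_j$ and $\mu_i$ has at most $\dim E_i$ columns. He notes that the two kinds of coefficients of one cycle seem hard to compare \cite[Section~3]{BuchQCDT}. They are in fact exchanged by $\tau$.

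\begin{cor}\label{cor:dual}
If $R$ is preprojective and has no projective summand, then the quiver coefficients of the orbit closure of $R$ are the dual quiver coefficients of the orbit closure of $\tau R$.
\end{cor}

\begin{proof}
Put $E=\tau R$, which has no injective summand. Its standard injective resolution $\bigoplus_iE_i\otimes I_i\to\bigoplus_iN_i\otimes I_i$ is $\nu f$ for a map $f$ with cokernel $R$. Apply Lemma \ref{lem:restrict} to the dual representation, and then both parts of the theorem. If $\Omega$ is the orbit closure of $R$, we find that the class of the orbit closure of $E$ is $\sum_\mu c_\mu(\Omega)\prod_iG_{\mu_i}(N_i-E_i)$, where each $\mu_i$ has at most $\dim E_i$ columns.
\end{proof}

\section{Equivariant localization and a change of variables}\label{s:EL}

Let $\cW$ be a vector bundle of rank $n$, with Grothendieck roots $\xi_1,\dots,\xi_n$ and Chern roots $u_1,\dots,u_n$. Let $\pi$ be the projection from $\Gr(d,\cW)$, and let $\cH$ be the tautological subbundle. For a symmetric function $g$ of the roots of $\cH$, localization gives the familiar push-forward formulas
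\begin{equation}\label{eqn:loc}
\pi_*g=\sum_{|I|=d}\frac{g(\xi_I)}{\prod_{k\in I,\,l\notin I}(1-\xi_k/\xi_l)},\qquad
\pi_*g=\sum_{|I|=d}\frac{g(u_I)}{\prod_{k\in I,\,l\notin I}(u_l-u_k)},
\end{equation}
in $K$-theory and in cohomology respectively. The first is the basis of the residue calculus in \cite{Allman}. We compare the two by the substitution $\xi=1-1/u$, under which
\begin{equation}\label{eqn:moebius}
1-\xi=\frac1u,\qquad1-\frac{\xi}{\xi'}=\frac{u'-u}{u\,(u'-1)}.
\end{equation}
For a Laurent polynomial $g$ in Grothendieck roots, let $g^\flat$ be the expression in Chern roots which results. This is an operation on formal expressions; we do not need it to be defined on $K$-classes. For a bundle with Chern roots $u_k$, write
$$e=\prod_ku_k,\qquad e'=\prod_k(u_k-1).$$
Thus $e'$ is the Euler class of the twist by the weight $-\hbar$, evaluated at $\hbar=1$. Comparing the two sums in (\ref{eqn:loc}) term by term gives the formal identity
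\begin{equation}\label{eqn:step}
(\pi_*g)^\flat=\pi_*\bigl(g^\flat\cdot e(\cH)^{n-d}\,e'(\cW)^{d}\,e'(\cH)^{-d}\bigr).
\end{equation}

We apply this to the tower $F$ of Section \ref{s:RS}. Let $T$ be a maximal torus of $\prod_iGL(Z_i)$, and work in $T$-equivariant cohomology with all $e(Z_i)$ and $e'(Z_i)$ inverted. Since $e(\cH_U)$ divides $e(\cW_U)$, and likewise for $e'$, induction shows that all $e(\cH_U)$ and $e'(\cH_U)$ are invertible.

\begin{prop}\label{prop:RR}
Let $g$ be a Laurent polynomial in the Grothendieck roots of the bundles $\cH_U$, symmetric in the roots of each. Then
$$\chi(B,g)^\flat=\prod_ie'(Z_i)^{v_i'}\int_Bg^\flat\prod_Ue(\cH_U)^{k_U}\,e'(\cH_U)^{l_U},$$
where
$$k_U=\dim Z_U+\sum_{U'\to U}d_{U'}-d_U-d_{\tau U},\qquad l_U=\sum_{U\to U''}d_{U''}-d_U-d_{\tau^{-1}U}.$$
\end{prop}

\begin{proof}
By Proposition \ref{prop:B}, the class of $\cO_B$ on $F$ is $\prod_U\lambda_{-1}(\cH_U\otimes\cH_{\tau U}^\vee)$, and the fundamental class of $B$ is $\prod_Ue(\Hom(\cH_U,\cH_{\tau U}))$. By (\ref{eqn:moebius}),
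$$\lambda_{-1}(\cH_U\otimes\cH_{\tau U}^\vee)^\flat=e(\Hom(\cH_U,\cH_{\tau U}))\,e(\cH_U)^{-d_{\tau U}}\,e'(\cH_{\tau U})^{-d_U}.$$
Push forward through the tower, using (\ref{eqn:step}) at each stage. Stage $U$ contributes the factor
$$e(\cH_U)^{\operatorname{rk}\cW_U-d_U}\;e'(\cH_U)^{-d_U}\;e'(Z_U)^{d_U}\prod_{U'\to U}e'(\cH_{U'})^{d_U}.$$
Now collect the exponents, noting that $d_{P_i}=v_i'$.
\end{proof}

\section{Proof of the main theorem}\label{s:PMT}

We begin with part (a). As before, $R=\coker f$ and $R'=\ker\nu f$.

\begin{lem}\label{lem:reduce}
It suffices to prove Theorem \ref{thm:main}(a) after setting $\by=0$.
\end{lem}

\begin{proof}
Adding the identity map of $P_i$ to $f$ enlarges $Y_i$ and $Z_i$ by one dimension each, and does not change $R$ or $R'$. We claim that the classes $\cK(X_f)$ obtained in this way form a stable family.

Compute (\ref{eqn:chi}) on the tower $F$ by means of (\ref{eqn:loc}). The roots of $Y_i$ and $Z_i$ enter only at the stage $P_i$. There the term indexed by $I$ contains the factor
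$$\frac{\prod_{k\in I}\prod_\eta(1-\xi_k/\eta)}{\prod_{k\in I,\,l\notin I}(1-\xi_k/\xi_l)},$$
where $\eta$ runs over the roots of $Y_i$. Suppose that a root $\xi_m$ of $Z_i$ is set equal to one of the $\eta$. The terms with $m\in I$ vanish, and in the other terms the two roots cancel. This proves the claim. Since $\Phi_L$ is also stable, Lemma \ref{lem:stable} applies to the difference.
\end{proof}

Assume then that $\by=0$, so that all roots of the $Y_i$ equal $1$. For a preprojective $X$ write $\cH(X)=\bigoplus_U\cH_U^{\oplus[X:U]}$. This is a subbundle of $B\times\Hom(X,J^1)$. Each $z\in\bz_i$ equals $1/u$ for a Chern root $u$ of $Z_i$, and from now on we make this identification.

\begin{lem}\label{lem:volume}
We have
$$\cK(X_f)|_{\by=0}=\prod_ie'(Z_i)^{v_i'}\int_B\frac1{e(\cH(R))\,e'(\cH(R'))}.$$
\end{lem}

\begin{proof}
Apply Proposition \ref{prop:RR} to (\ref{eqn:chi}). Here $g^\flat=\prod_ie(\cH_{P_i})^{-\dim Y_i}$. By (\ref{eqn:mult}) we have $l_U=-[R':U]$ for all $U$. If $U$ is not projective, the arrows into $U$ correspond to the arrows out of $\tau U$. So (\ref{eqn:mult}) and (\ref{eqn:multU}) give $k_U=-[R':\tau U]=-[R:U]$. Finally, there is one arrow $P_j\to P_i$ for each arrow $i\to j$ of $Q$, and no other arrow ends at $P_i$. So (\ref{eqn:multP}) gives $k_{P_i}-\dim Y_i=-[R:P_i]$.
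\end{proof}

All the exponents have turned out to be nonpositive. This lets us recognize the integral as the class of a variety. Let $T\times\C^*$ act on
$$D=\Hom(R,J^1)\oplus\Hom(R',J^1)=\bigoplus_i\Hom(R_i\oplus R'_i,Z_i),$$
where $\C^*$ acts on $R\oplus R'$ as in Section \ref{s:CN}. The weights of the two summands have the form $u$ and $u-\hbar$ respectively. Define
\begin{equation}\label{eqn:W}
W=\overline{\{(-\psi\theta,\ \psi)\mid\theta\in L,\ \psi:R'\to J^1\text{ injective}\}}\subset D.
\end{equation}
This is an irreducible, $T\times\C^*$-stable variety. We compute its equivariant class in two ways.

\begin{lem}\label{lem:two}
At $\hbar=1$,
$$\prod_ie(Z_i)^{v_i}\cdot\cK(X_f)|_{\by=0}\ =\ [W]\ =\ \prod_ie(Z_i)^{v_i}\cdot\Phi_L(0;\bz).$$
\end{lem}

\begin{proof}
The total space of $\cH(R)\oplus\cH(R')$ is irreducible by Proposition \ref{prop:B}, and it maps properly to $D$. Consider its nonempty open subset of triples $(H,\eta,\psi)$ with $\psi$ injective. There $\psi(R')\subset\cE$, and comparing dimensions gives $\cE=\psi(R')$. Hence $H=\Hom(-,\cE)$ is determined by $\psi$, and $\eta=-\psi\theta$ for a unique $\theta\in L$. So the total space maps birationally onto $W$, and
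$$[W]=\int_B\frac{\prod_ie(Z_i)^{v_i}\,e'(Z_i)^{v'_i}}{e(\cH(R))\,e'(\cH(R'))}.$$
With Lemma \ref{lem:volume}, this gives the first equality.

Next consider the subbundle $\bigoplus_i\Hom(\cQ_i,Z_i)$ of $\oL\times D$. Its total space is also irreducible and proper over $D$. Its fiber over $\theta\in L$ consists of the pairs $(\eta,\psi)$ which vanish on the graph of $\theta$, that is, those with $\eta=-\psi\theta$. When $\psi$ is injective, this pair determines $\theta$. So this total space maps birationally onto $W$ too, and
$$[W]=\int_{\oL}\prod_ie(\Hom(\cS_i,Z_i))=\int_{\oL}\prod_i\prod_{u,\sigma}(u-\sigma),$$
where $u$ and $\sigma$ run over the Chern roots of $Z_i$ and $\cS_i$. Since $u-\sigma=u(1-z\sigma)$, this is the second equality.
\end{proof}

Lemmas \ref{lem:reduce} and \ref{lem:two} prove part (a).

For part (b), let $f$ be the standard presentation of $R$. It is injective, so $R'=\tau R$ is preprojective, and $\dim L=\dim\Ext^1(R,R)=\codim\Omega$. The module $H^{\C^*}_*(\Gr)$ is free over $\Z[\hbar]$, and modulo $\hbar$ the classes $[\oL_\mu]$ reduce to the Schubert basis. So they form a basis, and there are integers $b_\mu$ with
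$$[\oL]=\sum_\mu b_\mu\,\hbar^{|\mu|-\codim\Omega}\,[\oL_\mu].$$
Here $\mu_i$ has at most $v_i$ rows and $v'_i$ columns. By Proposition \ref{prop:G},
$$\Phi_L(\by;\bz)=\sum_\mu b_\mu\prod_iG_{\mu_i}(\by_i;\bz_i)$$
for all alphabets. Part (a) and Lemma \ref{lem:restrict} now give $\cK(\Omega)=\sum_\mu b_\mu\prod_iG_{\mu_i}(E_i-M_i)$. By uniqueness of the expansion (\ref{eqn:quivcoef}), $b_\mu=c_\mu(\Omega)$. This completes the proof of Theorem \ref{thm:main}.\qed

\section{Positivity and log-concavity}\label{s:LC}

We use the following facts about Lorentzian polynomials from \cite{BH}.
\begin{itemize}
\item If $\zeta_1,\dots,\zeta_m$ are nef divisor classes on an irreducible projective variety of dimension $d$, then $\int(\sum_kx_k\zeta_k)^d$ is Lorentzian \cite[Theorem~4.6]{BH}.
\item Partial derivatives of Lorentzian polynomials are Lorentzian.
\item If $\sum_\gamma a_\gamma x^\gamma/\gamma!$ is Lorentzian, then its support is $M$-convex, and $a_\gamma^2\ge a_{\gamma+\epsilon_k-\epsilon_l}\,a_{\gamma-\epsilon_k+\epsilon_l}$, where the $\epsilon_k$ are the unit vectors \cite[Theorem~2.25 and Proposition~4.4]{BH}.
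\end{itemize}
A set of exponents is \emph{$M^\natural$-convex} if it is the projection of an $M$-convex set along one coordinate. Such a set consists of all lattice points of an integral generalized polymatroid.

\begin{thm}\label{thm:lorentzian}
Let $\Phi$ be either the double quiver polynomial (\ref{eqn:double}) of a preprojective orbit closure, in any finite alphabets, or the class $\cK(X_f)$ of a preprojective $f$. Let $c=\dim L$, list all the $y$ and $z$ variables as $x_1,\dots,x_m$, and write
$$\Phi=\sum_\alpha(-1)^{|\alpha|-c}\,a_\alpha\,x^\alpha.$$
Then $a_\alpha\ge0$, and for every $d\ge\max(c,\deg\Phi)$ the polynomial
\begin{equation}\label{eqn:normalized}
\sum_\alpha a_\alpha\,\frac{x^\alpha}{\alpha!}\,\frac{x_0^{\,d-|\alpha|}}{(d-|\alpha|)!}
\end{equation}
is Lorentzian. In particular the support of $\Phi$ is $M^\natural$-convex, and $a_\alpha^2\ge a_{\alpha+\epsilon}\,a_{\alpha-\epsilon}$ for $\epsilon=\epsilon_k$ and for $\epsilon=\epsilon_k-\epsilon_l$.
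\end{thm}

\begin{proof}
By Theorem \ref{thm:main}, $\Phi=\Phi_L$. Let $\cF_k$ be the bundle $\cQ_i'$ or $\cS_i^\vee$ attached to $x_k$ in (\ref{eqn:Phi}). Then
$$\int_{\oL}\prod_kc_{\alpha_k}(\cF_k)=a_\alpha\,(-\hbar)^{|\alpha|-c}.$$
Let $\zeta_0$ be the hyperplane class of $\PP^{d-c}$. Form the bundle $\Lambda\to\PP^{d-c}$ with fiber $\oL$, associated to the principal $\C^*$-bundle for which $\hbar$ restricts to $-\zeta_0$. It is an irreducible projective variety of dimension $d$, and
$$a_\alpha=\int_\Lambda\zeta_0^{\,d-|\alpha|}\prod_kc_{\alpha_k}(\cF_k)\qquad\text{for }|\alpha|\le d.$$
On $\Lambda$ the space $R_i\oplus R_i'$ becomes $\cO^{v_i}\oplus\cO(-1)^{v'_i}$. So $\cS_i^\vee$ is a quotient of $\cO^{v_i}\oplus\cO(1)^{v'_i}$, and $\cQ_i'$ is a quotient of $\cO(1)^{v_i}\oplus\cO^{v_i'}$. Thus every $\cF_k$ is globally generated.

Choose a surjection from a trivial bundle onto $\cF_k$, with kernel $\mathcal N_k$ of rank $r_k+1\ge1$. On the bundle $\PP(\mathcal N_k)$ of lines in $\mathcal N_k$, the class $\zeta_k=c_1(\cO(1))$ is nef. The push-forward of $\zeta_k^{r_k+j}$ is the part of degree $j$ of $1/c(\mathcal N_k)$, which is $c_j(\cF_k)$. The fiber product $\widetilde\Lambda$ of the $\PP(\mathcal N_k)$ over $\Lambda$ is irreducible and projective, and
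$$a_\alpha=\int_{\widetilde\Lambda}\zeta_0^{\,d-|\alpha|}\prod_k\zeta_k^{\,r_k+\alpha_k}\ \ge0.$$
Up to a positive constant, (\ref{eqn:normalized}) is obtained by applying $\prod_k(\partial/\partial x_k)^{r_k}$ to the polynomial $\int_{\widetilde\Lambda}(\sum_{k=0}^mx_k\zeta_k)^{\dim\widetilde\Lambda}$. Hence it is Lorentzian.
\end{proof}

By Example \ref{ex:bipartite}, the theorem applies to the class $\cK(\Omega)$ itself when $Q$ is a bipartite Dynkin quiver. The variables are then $1-\xi^{-1}$ at the sinks and $1-\xi$ at the sources. In the setting of Example \ref{ex:schubert}, it recovers the Lorentzian property and the support theorems for Grothendieck polynomials cited in the introduction.

\begin{remark}\label{rem:signs}
Three families of quiver coefficients are controlled directly. Setting $\hbar=0$ in (\ref{eqn:intro}) shows that those with $|\mu|=\codim\Omega$ are the ordinary Schubert coefficients of $\oL$, hence nonnegative. Next take one $y$ variable at each vertex and no $z$ variables. Since $G_\lambda(y)=y^{|\lambda|}$ if $\lambda$ has at most one row, and $G_\lambda(y)=0$ otherwise, the coefficients of $\Phi$ are the $c_\mu(\Omega)$ for which every $\mu_i$ has at most one row. These therefore alternate in sign, are log-concave, and have $M^\natural$-convex support. Using $z$ variables gives the same for columns. For general $\mu$ the sign does not follow from (\ref{eqn:intro}) by the usual transversality argument, because the flags defining $\oL_\mu$ depend on $\mu$.
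\end{remark}

Our last result concerns the ordinary grading. The Hilbert series of an affine cone $X$ has the form $h(q)/(1-q)^{\dim X}$, and the coefficients of the polynomial $h$ form the \emph{$h$-vector} of $X$.

\begin{thm}\label{thm:h}
Let $f$ be preprojective, and suppose that $X_f$ has rational singularities. Then the $h$-vector of $X_f$ is the sequence of bidegrees of the variety $W\subset\Hom(R,J^1)\oplus\Hom(R',J^1)$ of (\ref{eqn:W}). It is nonnegative and log-concave, with no internal zeros.

In particular this holds for every orbit closure of a bipartite quiver of type $A$ or $D$, and for those of type $E$ which have rational singularities.
\end{thm}

\begin{proof}
Set all roots of the $Y_i$ equal to $1$ and all roots of the $Z_i$ equal to $q$. Every coordinate on $A$ then has weight $q$, so the Hilbert series of $X_f$ is $\cK(X_f)/(1-q)^{\dim A}$. All Chern roots of the $Z_i$ become $u=1/(1-q)$, and $u-1=qu$.

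Let $n=\dim\Hom(R,J^1)=\sum_iv_i\dim Z_i$. By the second description in the proof of Lemma \ref{lem:two}, $W$ has codimension $n-c$ in $D$, where $c=\dim L$. Its class for the two-dimensional torus scaling the two summands of $D$ is
$$[W]=\sum_kh_k\,u^{\,n-c-k}(u-\hbar)^k,$$
where the $h_k$ are the bidegrees of $W$. Lemma \ref{lem:two} gives
$$\cK(X_f)=u^{-n}\,[W]\big|_{\hbar=1}=(1-q)^c\sum_kh_kq^k.$$
Since $\sum_kh_k=\deg W>0$, the $h_k$ form the $h$-vector. They are also the coefficients of the class of the closure of $W$ in a product of two projective spaces. As $W$ is irreducible, they are nonnegative and log-concave with no internal zeros \cite[Theorem~21]{Huh}. The last assertion follows from Example \ref{ex:bipartite} and \cite{BZA,BZD}.
\end{proof}

\begin{example}
Consider the $D_4$ quiver with three maps $\C^2\to\C^3$. Let $\Omega$ be the closure of the locus where the images are three distinct planes through one line. It is a hypersurface of degree $6$. Over the opposite quiver, denote indecomposables by their dimension vectors, with the central vertex first. Then
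$$R=(2;1,1,1)\oplus(1;0,0,0),\qquad R'=(2;1,1,1)\oplus(1;1,1,1),$$
and $L$ is the line spanned by the identity of the common summand. Up to a linear factor, $W$ is the variety of pairs of parallel vectors in $\C^6$. Its six bidegrees all equal $1$, and indeed $h(q)=1+q+\cdots+q^5$.
\end{example}

\end{document}
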